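\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Prod}{\operatorname{Prod}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Schrijver/Gurvits Bounds and the Entropy of Random Permutations:\\
A Polynomial Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a nonnegative $n\times n$ matrix with at most $C_j$ nonzero entries in column $j$, and let $p$ be the product of the linear forms given by its rows. We prove that
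\[
\per(A)\ \ge\ \Big(1+\sum_{j=1}^n\frac{(C_j-1)(C_j-2)}{4C_j^2}\Big)^{1/6}\,
\Capa(p)\prod_{j=1}^n\Big(\frac{C_j-1}{C_j}\Big)^{C_j-1}.
\]
For $3\le C_j\le k$ with $k$ fixed, this exceeds Gurvits's capacity bound by a factor of order $n^{1/6}$. In particular, the lower bounds of Voorhoeve, Schrijver and Gurvits on the number of perfect matchings in $k$-regular bipartite graphs are not sharp up to a constant for any $k\ge3$. Neither is the upper bound of Schrijver and Valiant, which we lower by a factor of order $\sqrt{\log n}$.

The lower bound comes from a second derivative test on the Birkhoff polytope. The exact order of the minimum remains open, and so does the extension to all {\bf H-Stable} polynomials.
\end{abstract}

\section{The permanent, the capacity and the factor in front of Schrijver's bound}

We write $\Omega_n$ for the set of doubly stochastic $n\times n$ matrices, and $\Lambda(k,n)$ for the set of nonnegative integer $n\times n$ matrices in which every row and column sums to $k$. For a nonnegative matrix $A$ put
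\[
\Prod_A(x)=\prod_{i=1}^n\sum_{j=1}^nA_{ij}x_j,\qquad\text{so that}\qquad
\per(A)=\frac{\partial^n}{\partial x_1\cdots\partial x_n}\Prod_A(0).
\]
The capacity of a polynomial $p$ is $\Capa(p)=\inf_{x>0}p(x)/(x_1\cdots x_n)$. Let $G(k)=(\frac{k-1}{k})^{k-1}$, with $G(1)=1$, and define $\rho(k,n)$ by
\[
\min_{A\in\Lambda(k,n)}\per(A)=\rho(k,n)\,\big(kG(k)\big)^n .
\]
The left side is the least number of perfect matchings in a $k$-regular bipartite multigraph with $2n$ vertices. Three results form the background of this paper.

\begin{enumerate}
\item {\bf The bounds of Schrijver--Valiant and Schrijver}\\
By averaging over random matrices, Schrijver and Valiant \cite{SV} showed that for fixed $k\ge2$
\begin{equation}\label{sv}
\rho(k,n)\le(1+o(1))\sqrt{2\pi n(k-1)/k}.
\end{equation}
Voorhoeve \cite{Voo} proved $\rho(3,n)\ge81/32$ for $n\ge3$, and Schrijver \cite{Sch} proved $\rho(k,n)\ge1$ for all $k$. The exponential rate is therefore settled, and what remains is the size of $\rho(k,n)$.

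\item {\bf Gurvits's theorem}\\
A homogeneous polynomial is {\bf H-Stable} if it has no zero whose coordinates all have positive real part. Gurvits \cite{Gur08} proved that such a polynomial $p$ of degree $n$ in $n$ variables, with nonnegative coefficients and of degree at most $C_j$ in $x_j$, satisfies
\begin{equation}\label{gur}
\frac{\partial^n}{\partial x_1\cdots\partial x_n}p(0)\ \ge\ \Capa(p)\prod_{j=1}^nG\big(\min(j,C_j)\big).
\end{equation}
The case $p=\Prod_A$ contains the van der Waerden bound, and for $n\ge k$ it gives
\begin{equation}\label{kappa}
\rho(k,n)\ge\kappa_k:=\frac{k!}{k^kG(k)^k}.
\end{equation}
Here $\kappa_3=81/32$ and $\kappa_k\le e\sqrt k$. For $k=2$ there is equality in (\ref{kappa}).

\item {\bf The Bethe bound}\\
Say that $P$ is \emph{supported by} $A$ if $P_{ij}=0$ whenever $A_{ij}=0$. For every $P\in\Omega_n$ supported by $A$, Gurvits \cite{Gur11} deduced from \cite{Sch} that
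\begin{equation}\label{bethe}
\per(A)\ \ge\ \prod_{P_{ij}>0}\Big(\frac{A_{ij}}{P_{ij}}\Big)^{P_{ij}}(1-P_{ij})^{1-P_{ij}}.
\end{equation}
Anari and Oveis Gharan \cite{AO} extended (\ref{bethe}) to pairs of stable polynomials. How large the gap in (\ref{bethe}) can be, for the best $P$, was determined in \cite{AR,DJ}. Corrections coming from nearly isolated $2\times2$ blocks are used in \cite{An,NP}.
\end{enumerate}

\subsection{A gain in both directions}

For matchings that leave a fixed positive fraction of the vertices uncovered, Csikv\'ari \cite{Cs} found the minimum number up to a constant factor. For perfect matchings a gap of order $\sqrt n$ has remained between (\ref{sv}) and (\ref{kappa}). The problem of improving the factor in Schrijver's bound was taken up again in \cite{W}. As far as we know, no lower bound on $\rho(k,n)$ that tends to infinity with $n$ was available for any fixed $k$.

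There are two natural guesses: $\rho(k,n)$ is bounded, as it is for $k=2$, or it has order $\sqrt n$, as for a random matrix. Both are false. We show that for every fixed $k\ge3$ and all large $n$
\begin{equation}\label{both}
(n/9)^{1/6}\ \le\ \rho(k,n)\ \le\ 8\sqrt{n/\log_kn}.
\end{equation}
The lower bound is a special case of an improvement of (\ref{gur}) for products of nonnegative linear forms, which in turn follows from an improvement of (\ref{bethe}). None of the three results above is used in the proofs.

\section{Entropy and Branching}

Logarithms are natural unless a base is shown, and $0\log0=0$, $0^0=1$.

\begin{definition}
Let $P\in\Omega_n$.
\begin{enumerate}
\item A {\bf line} of $P$ is a row or a column. Each of the $2n$ lines is a probability vector.
\item With $e_3(x)=\sum_{i<j<l}x_ix_jx_l$, the {\bf branching} of $P$ is
\[
\Br(P)=\sum_{\text{lines }x\text{ of }P}e_3(x).
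\]
\item The {\bf entropy} $H(P)$ is the largest Shannon entropy of a random permutation matrix $X$ with $\E X=P$. Such an $X$ exists by Birkhoff's theorem.
\item The {\bf Bethe entropy} is $B(P)=\sum_{i,j}\beta(P_{ij})$, where $\beta(t)=-t\log t+(1-t)\log(1-t)$. For $0<t<1$ we put
\[
w(t)=-\beta''(t)=\frac{1-2t}{t(1-t)}.
\]
\end{enumerate}
\end{definition}

\begin{example}
The branching vanishes exactly when no line has more than two nonzero entries. If all nonzero entries of $P$ equal $1/k$, then $\Br(P)=\frac{(k-1)(k-2)}{3k^2}\,n$.
\end{example}

Here is our main result.

\begin{theorem}\label{main}
Let $A$ be a nonnegative $n\times n$ matrix.
\begin{enumerate}
\item[(a)] For every $P\in\Omega_n$ supported by $A$,
\[
\per(A)\ \ge\ \Big(1+\tfrac32\Br(P)\Big)^{1/6}\prod_{P_{ij}>0}\Big(\frac{A_{ij}}{P_{ij}}\Big)^{P_{ij}}(1-P_{ij})^{1-P_{ij}}.
\]
\item[(b)] If $C_1,\dots,C_n$ are positive integers and column $j$ of $A$ has at most $C_j$ nonzero entries, then
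\[
\per(A)\ \ge\ \Big(1+\sum_{j=1}^n\frac{(C_j-1)(C_j-2)}{4C_j^2}\Big)^{1/6}\Capa(\Prod_A)\prod_{j=1}^nG(C_j).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{reg}
For all $k$ and $n$,
\[
\rho(k,n)\ge\Big(1+\frac{(k-1)(k-2)}{2k^2}\,n\Big)^{1/6}.
\]
\end{corollary}

The next theorem limits any further gain.

\begin{theorem}\label{upper}
Fix $k\ge3$. For every sufficiently large $n$ there is a $(0,1)$-matrix $A\in\Lambda(k,n)$ with
\[
\per(A)\le8\sqrt{n/\log_kn}\ \big(kG(k)\big)^n.
\]
\end{theorem}

\subsection{Three comparisons}

\begin{enumerate}
\item Suppose that all $C_j\le k$. For any ordering of the columns, the product in (\ref{gur}) is at most $\kappa_k\prod_jG(C_j)$. If $m$ of the $C_j$ are at least $3$, the first factor in Theorem \ref{main}(b) is at least $(1+m/18)^{1/6}$. So we improve on (\ref{gur}) by a factor of at least an absolute constant times $(m/k^3)^{1/6}$. When $m$ is small compared with $k^3$, (\ref{gur}) can be the stronger bound.

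\item A cubic bipartite multigraph with $2n$ vertices has at least $(1+n/9)^{1/6}(4/3)^n$ perfect matchings. This exceeds Voorhoeve's bound for all $n\ge2400$.

\item Taking $A_{ij}=P_{ij}(1-P_{ij})$ in Theorem \ref{main}(a), where all $P_{ij}<1$, sharpens Schrijver's permanental inequality \cite{Sch} to
\[
\per\big(P_{ij}(1-P_{ij})\big)\ \ge\ \Big(1+\tfrac32\Br(P)\Big)^{1/6}\prod_{i,j}(1-P_{ij}).
\]
\end{enumerate}

\subsection{The Main Idea}

The lower bounds follow from a statement in which the matrix $A$ does not appear.

\begin{theorem}\label{ent}
For every $P\in\Omega_n$,
\[
H(P)\ \ge\ B(P)+\tfrac16\log\Big(1+\tfrac32\Br(P)\Big).
\]
\end{theorem}

Both sides vanish at permutation matrices, so it suffices to show that their difference cannot be minimal anywhere else. Let $P$ lie in the relative interior of a face of dimension $d\ge1$, and let $X$ be the random permutation matrix of largest entropy with mean $P$. Evaluate the Hessians of $H$, $B$ and $\Br$ at the random vector $X-P$. The three expectations are exactly
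\[
-d,\qquad -(d-c),\qquad -6\Br(P),
\]
where $c\ge1$ is the number of components of the graph of fractional entries of $P$. Hence $H-B$ is superharmonic with at least one unit to spare. That unit pays for the term $\frac16\log\Br$.

The logarithm also produces an error term, which involves the variance of the derivative of $\Br$ in the direction $X-P$. We control it in two steps.
\begin{enumerate}
\item The derivatives of $\Br$ are bounded in terms of the Hessian of $B$. This is an inequality about a single line (Section \ref{secline}).
\item At a minimum, the second derivative test along the level set of $\Br$ turns that inequality into a bound on the variance (Section \ref{secpoly}).
\end{enumerate}
Statements labelled {\bf Fact} are standard, and we include their short proofs.

\section{A Single Line}\label{secline}

Let $x\in\mathbb R^m$ be a probability vector and let $\sum_iu_i=0$. Write $L_x(u)$ and $Q_x(u)$ for the first and second derivatives of $t\mapsto e_3(x+tu)$ at $t=0$. On the hyperplane $\sum_i x_i=1$, Newton's identity reads
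\begin{equation}\label{newton}
6e_3(x)=1-3\sum_ix_i^2+2\sum_ix_i^3=\sum_ix_i(1-x_i)(1-2x_i).
\end{equation}
Therefore
\begin{equation}\label{LQ}
L_x(u)=-\sum_ix_i(1-x_i)u_i,\qquad Q_x(u)=-\sum_i(1-2x_i)u_i^2 .
\end{equation}
If all $x_i\in(0,1)$ we also put $W_x(u)=\sum_iw(x_i)u_i^2$. One coefficient of this form may be negative. Vontobel \cite{Von} showed that the form is nevertheless nonnegative when $\sum_iu_i=0$. We need a quantitative version.

\begin{lemma}\label{line}
Let $x$ be a probability vector with all $x_i\in(0,1)$, and let $\sum_iu_i=0$. Then
\[
W_x(u)\ge0,\qquad L_x(u)^2\le2e_3(x)W_x(u),\qquad Q_x(u)\le\tfrac43W_x(u).
\]
\end{lemma}

\begin{proof}
For $m=2$ all the quantities vanish, since $w(1-t)=-w(t)$. Let $m\ge3$, so that $e_3(x)>0$. The function $e_3^{1/3}$ is concave on the positive orthant \cite{ML}, which gives $e_3(x)Q_x(u)\le\frac23L_x(u)^2$. So the second inequality implies the other two, and we prove only the second.

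Let $x_1$ be a largest entry and let $y=1-x_1$. In the rest of the proof $i$ runs over $2,\dots,m$, so $x_i<\frac12$ and $x_i<y$. Put
\[
\psi(t)=\frac{1-t}{1-2t},\qquad a_i=\frac1{w(x_i)}=x_i\psi(x_i)>0,\qquad
\gamma_i=(x_1-x_i)(y-x_i),\qquad\sigma=\sum_ia_i\gamma_i .
\]
Since $\gamma_i=x_1(1-x_1)-x_i(1-x_i)$, we have $L_x(u)=\sum_i\gamma_iu_i$. From $0\le x_1-x_i\le1-2x_i$ we get $a_i\gamma_i\le x_i(y-x_i)$. Also $0\le\gamma_i\le x_1y$. Hence
\begin{equation}\label{sig}
x_1\sigma\le x_1\sum_ix_i(y-x_i)\le2e_3(x),\qquad\sum_ia_i\gamma_i^2\le y\,x_1\sigma .
\end{equation}

If $x_1\le\frac12$, then $W_x(u)\ge\sum_iu_i^2/a_i$. The claim follows from the Cauchy--Schwarz inequality and (\ref{sig}).

If $x_1>\frac12$, then $w(x_1)=-1/(y\psi(y))$, and so
\[
W_x(u)=\sum_i\frac{u_i^2}{a_i}-\frac{(\sum_iu_i)^2}{y\psi(y)} .
\]
Put
\[
\delta=y\psi(y)-\sum_ia_i=\sum_ix_i\big(\psi(y)-\psi(x_i)\big)=\sum_i\frac{x_i(y-x_i)}{(1-2y)(1-2x_i)}>0 .
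\]
Since $(1-x_i)(x_1-x_i)\le x_1$, a term by term comparison gives $\sigma\le x_1(1-2y)\delta$. By the Sherman--Morrison formula, the matrix of $W_x$ in the variables $u_2,\dots,u_m$ has inverse $\operatorname{diag}(a)+aa^T/\delta$, which is positive definite. The Cauchy--Schwarz inequality and (\ref{sig}) now give
\[
L_x(u)^2\le\Big(\sum_ia_i\gamma_i^2+\frac{\sigma^2}{\delta}\Big)W_x(u)\le(y+1-2y)\,x_1\sigma\,W_x(u)\le2e_3(x)W_x(u).\qedhere
\]
\end{proof}

\section{The Birkhoff Polytope}\label{secpoly}

\subsection{Basics}

\begin{fact}\label{lsc}
The function $H$ is lower semicontinuous on $\Omega_n$.
\end{fact}

\begin{proof}
$H$ is nonnegative and concave, because Shannon entropy is. Fix $P\in\Omega_n$ and $0<t<1$. Every $P'\in\Omega_n$ close enough to $P$ satisfies $P'\ge(1-t)P$ entrywise. Then $P'=(1-t)P+tP''$ with $P''\in\Omega_n$, so $H(P')\ge(1-t)H(P)$.
\end{proof}

Suppose that $P\in\Omega_n$ is not a permutation matrix, and let $E$ be the set of positions $e$ with $0<P_e<1$. Regard $E$ as the edge set of a bipartite graph whose vertices are the rows and columns that meet $E$. Let this graph have $\nu$ vertices and $c\ge1$ components.

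Let $T$ be the space of real matrices that vanish outside $E$ and have zero line sums, with the usual inner product. Then $(P+T)\cap\Omega_n$ is the face of $\Omega_n$ that has $P$ in its relative interior. The incidence matrix of a bipartite graph has rank $\nu-c$, so
\begin{equation}\label{dim}
d:=\dim T=|E|-\nu+c .
\end{equation}
All derivatives below are taken along $T$.

\begin{fact}\label{gibbs}
The restriction of $H$ to $P+T$ is smooth near $P$. There is a random permutation matrix $X\in P+T$ with $\E X=P$ whose covariance operator $\Sigma:T\to T$ is positive definite, and such that the Hessian of $H$ at $P$ is $-\Sigma^{-1}$.
\end{fact}

\begin{proof}
For $\theta\in T$ let $Z(\theta)=\sum_Me^{\langle\theta,M\rangle}$, where $M$ runs over the vertices of the face. The Hessian of $\log Z$ is the covariance of the law $e^{\langle\theta,M\rangle}/Z(\theta)$. It is positive definite, because the vertices affinely span $P+T$.

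Let $P'$ be in the relative interior of the face. The function $\log Z(\theta)-\langle\theta,P'\rangle$ tends to infinity with $|\theta|$, so it has a unique minimum point $\theta(P')$. The law with this parameter has mean $P'$, and its entropy equals the minimum value. Any other law with mean $P'$ is also carried by the vertices of the face, and by Jensen's inequality its entropy is no larger. Thus $H(P')=\log Z(\theta(P'))-\langle\theta(P'),P'\rangle$.

By the inverse function theorem $\theta(P')$ is smooth, with derivative $\Sigma^{-1}$ at $P$. Finally, $\nabla H(P')=-\theta(P')$.
\end{proof}

For $U\in T$ let $W(U)=\sum_{e\in E}w(P_e)U_e^2$, so that $-W$ is the Hessian form of $B$ at $P$. Let $L(U)$ and $Q(U)$ be the first and second derivatives of $t\mapsto\Br(P+tU)$ at $t=0$.

\begin{proposition}\label{trace}
Put $b=\Br(P)$ and $Y=X-P$. Then
\begin{equation}\label{three}
\E\langle Y,\Sigma^{-1}Y\rangle=d,\qquad\E W(Y)=d-c,\qquad\E Q(Y)=-6b .
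\end{equation}
Moreover, for all $U\in T$,
\begin{equation}\label{glob}
W(U)\ge0,\qquad L(U)^2\le4b\,W(U),\qquad Q(U)\le\tfrac83W(U).
\end{equation}
\end{proposition}

\begin{proof}
The first expectation is the trace of $\Sigma^{-1}\Sigma$. Each $X_e$ is $0$ or $1$, so $\E Y_e^2=P_e(1-P_e)$. The entries at each of the $\nu$ vertices sum to $1$, so $\sum_{e\in E}2P_e=\nu$. By (\ref{dim}),
\[
\E W(Y)=\sum_{e\in E}(1-2P_e)=|E|-\nu=d-c .
\]

For each vertex, let $x$ be the vector of nonzero entries of the corresponding line of $P$, and let $u$ consist of the entries of $U$ in the same positions. Summing over the vertices,
\[
b=\sum e_3(x),\qquad L(U)=\sum L_x(u),\qquad Q(U)=\sum Q_x(u),\qquad2W(U)=\sum W_x(u).
\]
The third expectation now follows from (\ref{LQ}) and (\ref{newton}). The inequalities (\ref{glob}) follow by summing Lemma \ref{line}, with the Cauchy--Schwarz inequality for the middle one.
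\end{proof}

\subsection{The minimum principle}

\begin{proof}[Proof of Theorem \ref{ent}]
Let $f(t)=\frac16\log(1+\frac32t)$. By Fact \ref{lsc}, the function $\Phi=H-B-f(\Br)$ attains its minimum over $\Omega_n$ at some $P$. If $P$ is a permutation matrix, then $\Phi(P)=0$ and we are done. Suppose that it is not, and keep the notation above. With $\varepsilon=(1+\frac32b)^{-1}\in(0,1]$ we have
\[
f'(b)=\frac\varepsilon4,\qquad f''(b)=-\frac38\varepsilon^2,\qquad6b\,f'(b)=1-\varepsilon .
\]
The Hessian of $\Phi$ at $P$ is positive semidefinite on $T$. That is, for all $U\in T$,
\begin{equation}\label{psd}
R(U)+\tfrac38\varepsilon^2L(U)^2\ge0,\qquad\text{where}\quad
R(U)=-\langle U,\Sigma^{-1}U\rangle+W(U)-\tfrac\varepsilon4Q(U).
\end{equation}
By (\ref{three}) and $c\ge1$,
\begin{equation}\label{ER}
\E R(Y)=-d+(d-c)+(1-\varepsilon)\le-\varepsilon .
\end{equation}
Let $V=\E L(Y)^2$. Substituting $Y$ in (\ref{psd}) and taking expectations gives
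\begin{equation}\label{Vlow}
V\ \ge\ \frac8{3\varepsilon}=4b+\frac83 .
\end{equation}

We now show that $V\le4b$. Put $U_0=\E[L(Y)Y]/V$. If $\zeta\in T$ represents the linear form $L$, then $U_0=\Sigma\zeta/V$ and $V=\langle\zeta,\Sigma\zeta\rangle$. Hence
\[
L(U_0)=1,\qquad\langle U_0,\Sigma^{-1}U_0\rangle=1/V .
\]
The random vector $Y'=Y-L(Y)U_0$ satisfies $L(Y')=0$, so $R(Y')\ge0$ by (\ref{psd}). It also satisfies $\E[L(Y)Y']=0$, so $\E R(Y)=\E R(Y')+V R(U_0)$. With (\ref{ER}) and (\ref{glob}) this yields
\[
-\varepsilon\ \ge\ V R(U_0)\ \ge\ -1+\big(1-\tfrac23\varepsilon\big)\,V\,W(U_0).
\]
It follows that $V\,W(U_0)\le1$. By (\ref{glob}) again,
\[
V=V L(U_0)^2\le4b\,V\,W(U_0)\le4b,
\]
which contradicts (\ref{Vlow}).
\end{proof}

\subsection{From entropy to capacity}

\begin{fact}\label{dual}
If $\Capa(\Prod_A)>0$, then some $P\in\Omega_n$ supported by $A$ satisfies
\[
\prod_{P_{ij}>0}(A_{ij}/P_{ij})^{P_{ij}}=\Capa(\Prod_A).
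\]
\end{fact}

\begin{proof}
For $y\in\mathbb R^n$ and a row stochastic matrix $P$ supported by $A$, put
\[
\phi(P,y)=\sum_{P_{ij}>0}P_{ij}\log\frac{A_{ij}}{P_{ij}}+\sum_jy_j\Big(\sum_iP_{ij}-1\Big).
\]
Maximizing row by row gives $\max_P\phi(P,y)=\log\Prod_A(e^{y_1},\dots,e^{y_n})-\sum_jy_j$. The function $\phi$ is affine in $y$. It is continuous and concave in $P$, which ranges over a compact convex set. By the minimax theorem, $\log\Capa(\Prod_A)=\max_P\inf_y\phi(P,y)$. The inner infimum is $-\infty$ unless $P\in\Omega_n$.
\end{proof}

\begin{fact}\label{taylor}
Let $x\in\mathbb R^k$ be a probability vector and let $\tau=\frac12\sum_i(x_i-\frac1k)^2$. Then
\[
\prod_i(1-x_i)^{1-x_i}\ge G(k)e^\tau,\qquad e_3(x)\ge\frac{(k-1)(k-2)}{6k^2}-\tau .
\]
\end{fact}

\begin{proof}
Expand $\sum_i(1-x_i)\log(1-x_i)$ and $e_3(x)$ about the uniform vector. The linear terms vanish by symmetry. The second derivative of $(1-t)\log(1-t)$ is at least $1$ on $[0,1)$, and $Q_z(u)\ge-\sum_iu_i^2$ for every probability vector $z$ by (\ref{LQ}).
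\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{reg}]
Let $q$ be a law on permutations with mean $P$ and entropy $H(P)$. By the weighted AM/GM inequality,
\[
\log\per(A)\ge\sum_{\pi:\,q(\pi)>0}q(\pi)\log\frac{\prod_iA_{i\pi(i)}}{q(\pi)}=H(P)+\sum_{P_{ij}>0}P_{ij}\log A_{ij}.
\]
Together with Theorem \ref{ent}, this proves (a).

For (b) we may assume that the capacity is positive. Take $P$ from Fact \ref{dual}. Apply Fact \ref{taylor} to the nonzero entries of column $j$ of $P$, padded with zeros to length $C_j$. Let $\tau$ now denote the sum of the $n$ resulting values, and let $\eta=\sum_j(C_j-1)(C_j-2)/(4C_j^2)$. Then $\frac32\Br(P)\ge\eta-\frac32\tau$, and (a) gives
\[
\left(\frac{\per(A)}{\Capa(\Prod_A)\prod_jG(C_j)}\right)^6\ge e^{6\tau}\Big(1+\tfrac32\Br(P)\Big)\ge1+\tfrac32\Br(P)+6\tau\ge1+\eta .
\]

For $A\in\Lambda(k,n)$ take $P=A/k$ and $C_j=k$. Fact \ref{taylor} now applies to the rows as well, with the same total $\tau=\frac12(\sum_{i,j}P_{ij}^2-n/k)$. So $\frac32\Br(P)\ge2\eta-3\tau$, and the same computation gives $\per(A)\ge(1+2\eta)^{1/6}k^nG(k)^n$.
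\end{proof}

\section{Below the Schrijver--Valiant Average}

We average the permanent over graphs with no short cycles. For this we need the probability of having no short cycle up to a factor $1+o(1)$, although that probability is very small.

\subsection{Random bijections}

Let $\pi$ be a uniformly random bijection between two disjoint sets of $N$ points, regarded as a set of $N$ pairs. A {\bf pattern} is a nonempty set $F$ of pairs contained in some bijection. Thus $p(F):=\Pr(F\subset\pi)=1/(N)_{|F|}$, where $(N)_s=N(N-1)\cdots(N-s+1)$. The next lemma is a variant of a theorem of Lu and Sz\'ekely \cite{LS}.

\begin{lemma}\label{poisson}
Let $\cF$ be a family of patterns with at most $r$ pairs each. Put $\mu=\sum_{F\in\cF}p(F)$ and $\Delta=\sum\Pr(F\cup F'\subset\pi)$, where the second sum is over the ordered choices of distinct $F,F'\in\cF$ that have a pair in common. Suppose that $r^2(1+\mu)\le N/24$. Suppose also that, for each point, the members of $\cF$ covering it have total probability at most $r\mu/N$. Then
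\[
\log\Pr(\pi\text{ contains no member of }\cF)=-\mu+O\big(\Delta+r^2\mu^2/N\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\xi=r^2\mu/N\le1/24$, and note that $p(F)\le\xi$ for $F\in\cF$. For $\cS\subset\cF$ let $\cA_\cS$ be the event that $\pi$ contains no member of $\cS$.

Given a pattern $K$, define $\pi^K$ by going through the pairs $(x,y)\in K$ in a fixed order, each time exchanging two values if necessary so that $x$ is sent to $y$. Then $\pi^K$ is uniform among the bijections that contain $K$. Only the pairs of $\pi$ that cover a point of $K$ are rearranged.

\emph{Upper estimate.} We claim that $\Pr(\cA_\cS)>0$ and that
\begin{equation}\label{lll}
\Pr(K\subset\pi\mid\cA_\cS)\le\frac{p(K)}{1-12\xi}\le2p(K)\qquad\text{for every pattern $K$ with $|K|\le3r$.}
\end{equation}
We use induction on $|\cS|$. Positivity follows by removing one member from $\cS$ and applying (\ref{lll}) to it. Let $\cS_0$ consist of the members of $\cS$ that have no point in common with $K$. Then
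\[
\Pr(\cA_\cS\mid K\subset\pi)=\Pr(\pi^K\in\cA_\cS)\le\Pr(\cA_{\cS_0}).
\]
If $\cS_0=\cS$, this proves (\ref{lll}). Otherwise, since $K$ covers at most $6r$ points, the induction hypothesis gives
\[
\Pr(\cA_\cS\mid\cA_{\cS_0})\ge1-2\sum_{F\in\cS\setminus\cS_0}p(F)\ge1-12\xi,
\]
and (\ref{lll}) follows again.

\emph{Lower estimate.} Let $F\in\cF\setminus\cS$. For $F'\in\cS$ let $D_{F'}$ be the event that $F'\subset\pi^F$ but $F'\not\subset\pi$. This event is determined by the pairs of $\pi$ that cover a point of $F$, or a point of $F'$ in the first set. It is therefore a disjoint union of events $\{K\subset\pi\}$ with $|K|\le3r$. By (\ref{lll}),
\[
\Pr(F\subset\pi\mid\cA_\cS)=p(F)\frac{\Pr(\pi^F\in\cA_\cS)}{\Pr(\cA_\cS)}\ge p(F)\Pr(\pi^F\in\cA_\cS\mid\cA_\cS)\ge p(F)\Big(1-2\sum_{F'\in\cS}\Pr(D_{F'})\Big).
\]
If $F'$ and $F$ share a pair, then $p(F)\Pr(D_{F'})\le\Pr(F\cup F'\subset\pi)$. If they share a point but no pair, then $D_{F'}$ is empty. If they share no point, then
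\[
\Pr(D_{F'})=\frac1{(N-|F|)_{|F'|}}-\frac1{(N)_{|F'|}}=O(r^2/N)\,p(F').
\]

Now list $\cF$ as $F_1,F_2,\dots$, and let $q_i$ be the probability that $F_i\subset\pi$, given that $\pi$ contains no earlier member. The two estimates show that $q_i\le2\xi$ and $\sum_iq_i=\mu+O(\Delta+\xi\mu)$. The lemma follows from $\Pr(\cA_\cF)=\prod_i(1-q_i)$.
\end{proof}

\subsection{Large girth}

\begin{proof}[Proof of Theorem \ref{upper}]
Give $k$ points to each of $n$ row vertices and $n$ column vertices. Join the row points to the column points by a uniformly random bijection $\pi$. The result is a bipartite multigraph with matrix $A\in\Lambda(k,n)$. We call this Model I.

There are $n!\,k^{2n}$ patterns that meet every vertex exactly once, and $\per(A)$ counts those contained in $\pi$. As in \cite{SV}, Stirling's formula gives
\begin{equation}\label{mean}
\E\per(A)=k^{2n}\Big/\binom{kn}{n}\le(1+o(1))\sqrt{2\pi n}\,\big(kG(k)\big)^n .
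\end{equation}
Fix one such pattern $M$. Model II is Model I conditioned on $M\subset\pi$, so its random part is a uniform bijection with $N=(k-1)n$.

Put $g=\lfloor\frac1{10}\log_kn\rfloor$. Call a cycle \emph{short} if its length is at most $2g$; two parallel edges form a cycle of length $2$. Let $\cA$ be the event that there is no short cycle. All choices of $M$ are equivalent, so
\begin{equation}\label{ratio}
\E_{\rm I}\big[\per(A)\mid\cA\big]=\E_{\rm I}\per(A)\cdot\frac{\Pr_{\rm II}(\cA)}{\Pr_{\rm I}(\cA)} .
\end{equation}

In either model a possible short cycle is determined by its set of random pairs. We apply Lemma \ref{poisson} to the family of these patterns, with $r=2g$. The condition on points holds because all available points on one side are equivalent.

\begin{enumerate}
\item {\bf The means.} A cycle of length $2\ell$ can be traversed from a row vertex in $2\ell$ ways. In Model I the expected number of such cycles is
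\[
\frac{(n)_\ell^2\,(k(k-1))^{2\ell}}{2\ell\,(kn)_{2\ell}}=\frac{(k-1)^{2\ell}}{2\ell}\big(1+O(\ell^2/n)\big).
\]
In Model II, mark the steps of the traversal that use an edge of $M$. No two cyclically consecutive steps are marked. Consider a marking with $j$ marked steps. The vertices can be chosen in $(1+O(\ell^2/n))n^{2\ell-j}$ ways, and the points in $(k-1)^{2j}((k-1)(k-2))^{2\ell-2j}$ ways. Each choice has probability $1/((k-1)n)_{2\ell-j}$. The product of these three numbers is $(1+O(\ell^2/n))(k-1)^j(k-2)^{2\ell-2j}$. The sum of the main terms over all markings is
\[
\operatorname{tr}\begin{pmatrix}0&k-1\\1&k-2\end{pmatrix}^{2\ell}=(k-1)^{2\ell}+1,
\]
because the eigenvalues are $k-1$ and $-1$. Hence both means are $O(k^{2g})$, and
\[
\mu_{\rm II}-\mu_{\rm I}=\sum_{\ell=1}^g\frac1{2\ell}+o(1)\ge\frac12\log(g+1)+o(1).
\]

\item {\bf The overlaps.} Run a breadth-first search from a vertex $v$, exposing the edges at all vertices within distance $g-1$. At most $2k^g$ edges are exposed, and they contain every short cycle through $v$. Call the exposure of a random pair a \emph{collision} if it leads to a vertex already reached or, in Model II, to the $M$-partner of such a vertex. Given the past, a collision has probability $O(k^g/n)$.

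Each exposed edge outside the search tree accounts for a different collision. For a random edge this is its own exposure. For an edge of $M$ it is the exposure that reached the later of its two ends. So two distinct short cycles through $v$ force two collisions, which has probability $O(k^{4g}/n^2)$. There are never more than $2k^{2g}$ short cycles through $v$. Summing over $v$, we get $\Delta=O(k^{8g}/n)=o(1)$ in both models.
\end{enumerate}

In both models $r^2(1+\mu)^2/N=o(1)$. Lemma \ref{poisson} therefore gives $\Pr_{\rm I}(\cA)>0$ and
\[
\frac{\Pr_{\rm II}(\cA)}{\Pr_{\rm I}(\cA)}\le\frac{1+o(1)}{\sqrt{g+1}}\le(1+o(1))\sqrt{\frac{10}{\log_kn}} .
\]
Since $\sqrt{20\pi}<8$, it follows from (\ref{mean}) and (\ref{ratio}) that some outcome in $\cA$ satisfies the required bound. It has no parallel edges, so $A$ is a $(0,1)$-matrix.
\end{proof}

\section{Comments}

\begin{enumerate}
\item We have not determined the order of $\rho(k,n)$. We conjecture that the upper bound in (\ref{both}) is the right one, so that $\rho(k,n)=\Theta(\sqrt{n/\log n})$ for every fixed $k\ge3$.

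\item Theorem \ref{main} improves (\ref{gur}) only for products of linear forms. The proof uses the fact that the Hessian of $B$ is diagonal, so that $\E W(Y)$ depends on the marginals alone. We do not know whether an unbounded gain holds for mixed discriminants, or for all {\bf H-Stable} polynomials.

\item The following heuristic, which is not used above, explains the exponent. Let $P_t$ be the driftless diffusion on $\Omega_n$ with covariance $\Sigma(P_t)$, a relative of Eldan's stochastic localization \cite{El}. Each line then performs a Wright--Fisher diffusion, for which the mean of $e_3$ decays like $e^{-3t}$ \cite{Ki}. Formally, (\ref{three}) gives
\[
H(P)-B(P)=\frac12\,\E\int_0^\infty c(P_t)\,dt .
\]
In effect we use only $c\ge1$, during the time $\frac13\log n$ for which the branching survives. To reach the exponent $\frac12$ in this way, one would have to count the small components that split off.

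\item Several ingredients come from earlier work. The function $B$ and its concavity are from \cite{Von}. The count behind $\E W(Y)=d-c$ is the one in Foster's theorem on electrical networks \cite{Fo}. The function $H$ and the dimensions of faces are also the subject of the recent preprint \cite{OA}, which proves the entropy conjecture of Anari, Oveis Gharan and Vinzant for perfect matchings in general graphs. We have not compared the proofs, and we claim no priority for the link between entropy and face dimension. The comparison of cycle counts in Models I and II is the usual first step of small subgraph conditioning \cite{Ja}; here it is carried up to logarithmic lengths.
\end{enumerate}

\end{document}
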